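# Polynomial-Time Causal Structure Learning in Sparse Linear Models with Arbitrary Latent Confounding

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the cost of recovering the Markov equivalence class of a sparse causal model with latent confounders. The standard polynomial-time guarantee requires a sparse maximal ancestral graph, which a sparse causal model need not have. We show that two latent variables and one observed parent per variable can force every algorithm based on conditional independence tests to perform a constant fraction of all possible tests. We then prove that linear models escape this barrier. If each of the $p$ observed variables has at most $k$ observed parents and the parameters are generic, the equivalence class can be computed from the covariance matrix in time $O_k(p^{O(k^3)})$. The number of confounders and the sets of variables they affect are unrestricted. The main step is that every conditional independence, however large its conditioning set, follows to first order from polynomial equations in $O(k^3)$ variables.

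## 1 INTRODUCTION

Learning causal structure from observational data is harder when some common causes are not measured. The usual target is then the Markov equivalence class of a *maximal ancestral graph* (MAG) on the observed variables (Richardson and Spirtes, 2002). The FCI algorithm finds this class by conditional independence (CI) tests, but may need exponentially many (Spirtes et al., 2000). Its variant FCI+ needs polynomially many if the MAG has bounded degree (Claassen et al., 2013). Bernstein et al. (2020) recast the problem as a search for a *sparsest poset*. They proposed the greedy algorithm GSPo and raised the question of making such a search scale as FCI+ does.

Bounded degree of the MAG, however, is not the sparsity that scientific knowledge usually suggests. The natural assumption is that each variable has few direct causes. A MAG joins every pair of variables that no set separates, so it can be almost complete even under this assumption. We therefore ask whether structure learning with latent confounders is tractable when the causal model itself is sparse.

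The answer is no for algorithms that rely on CI tests, and yes for algorithms that use the covariance matrix of a linear model. Our contributions are the following.

- We prove that CI-based algorithms, including FCI, FCI+ and GSPo, need order $p^2 2^p$ tests in the worst case. This holds with two latent variables and at most one observed parent per variable, and also for causal diagrams of degree four (Theorem 1).
- We prove that in a generic linear model with at most $k$ observed parents per variable, constraints on $O(k^3)$ variables imply all CI relations to first order (Theorem 2).
- We give an algorithm that finds the Markov equivalence class, and hence a sparsest poset, in polynomial time for every fixed $k$ and every pattern of confounding (Theorem 3). It has a consistent sample version (Corollary 1).

The hard instances of Theorem 1 are covered by Theorem 3. Thus constraints other than CI relations give an exponential speedup for learning an object defined entirely by CI relations.

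## 2 PRELIMINARIES AND RELATED WORK

Appendix A collects the standard graph-theoretic facts that we use.

### 2.1 Causal Diagrams and Ancestral Graphs

A *causal diagram* $G$ on a set $V$ of $p$ vertices has directed and bidirected edges and no directed cycle. A pair of vertices may carry an edge of each kind. We write $\mathrm{pa}(v)$ for the parents of $v$ and put $\mathrm{fam}(v)=\mathrm{pa}(v)\cup\{v\}$. The set of ancestors $\mathrm{an}(\cdot)$ includes its arguments, and a set $A$ is *ancestral* if $\mathrm{an}(A)=A$.

We call $G$ *$k$-sparse*, where $k\ge1$, if $|\mathrm{pa}(v)|\le k$ for all $v$. This puts no restriction on bidirected edges.

"Separated" always means $m$-separated. For every diagram $G$ there is a MAG $G^*$ without undirected edges, called a DMAG, that has the same separations (Richardson and Spirtes, 2002). Two graphs are *Markov equivalent* if their separations agree. The task is to output a DMAG that is Markov equivalent to $G^*$.

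### 2.2 Linear Models and Their Markov Properties

A linear model on $G$ is given by
$$X=\Lambda X+\varepsilon,\qquad \mathrm{Cov}(\varepsilon)=\Omega\succ0 .$$
Here $\Lambda_{vu}=0$ unless $u\to v$, and $\Omega_{uv}=0$ unless $u=v$ or $u\leftrightarrow v$. With $\Theta=(I-\Lambda)^{-1}$, the covariance matrix of $X$ is $\Sigma=\Theta\Omega\Theta^\top$.

Let $e_v$ be the standard basis vectors of $\mathbb R^V$, and set
$$\ell_v=(I-\Lambda)^\top e_v,\qquad \theta_v=\Theta e_v .$$
Then $\varepsilon_v=\ell_v^\top X$ and $\ell_u^\top\Sigma\ell_v=\Omega_{uv}$. The vector $\ell_v$ is supported on $\mathrm{fam}(v)$, and $\theta_v$ is supported on $v$ and its descendants. Both have $v$-th coordinate 1.

We write $\sigma_{ij\cdot Z}=\Sigma_{ij}-\Sigma_{iZ}\Sigma_{ZZ}^{-1}\Sigma_{Zj}$ for a partial covariance. It vanishes if $Z$ separates $i$ and $j$, and $\Sigma$ is *faithful* if the converse also holds. Faithfulness holds for almost all $(\Lambda,\Omega)$ (Spirtes et al., 1998). It also holds for almost all parameters of a linear DAG model with explicit latent variables whose latent projection is $G$ (Spirtes et al., 2000). For Gaussian errors, vanishing partial covariance is the same as conditional independence.

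### 2.3 Causal Structure Discovery Algorithms

FCI+ uses $O(p^{2d+4})$ tests if the MAG has degree $d$. The recursive method of Akbari et al. (2021) removes variables one at a time, and its cost is also exponential in a density parameter of the MAG. Bernstein et al. (2020) associate a DMAG $G_\pi$ with each partial order $\pi$ on $V$. They show that minimizing its number of edges yields the true class, and they conjecture that GSPo reaches the minimum. Exponential lower bounds on the number of tests are known for dense graphs (Akbari et al., 2021; Franquesa Monés et al., 2026). Our lower bound uses the same device of hiding one independence in a clique. The new point is that very sparse models produce these graphs.

For linear models there are greedy and continuous searches over mixed graphs (Nowzohour et al., 2017; Bhattacharya et al., 2021; Asiaee et al., 2026). They are not known to reach a global optimum in polynomial time. Other guarantees restrict the latent factors (Frot et al., 2019; Yu and Honorio, 2026) or need non-Gaussian errors (Wang and Drton, 2023). To our knowledge, no polynomial-time algorithm was known for linear Gaussian models on diagrams of bounded degree.

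Our constraints are nested determinants in the sense of Drton et al. (2020). Using such algebraic constraints for model selection was advocated by van Ommen and Mooij (2017). The idea of using recovered error terms as instruments comes from identification on a known graph (Foygel et al., 2012; Chen et al., 2016; Kumor et al., 2019), as does the decomposition into bidirected components (Tian, 2005). We add a bound on the size of these formulas that does not depend on $p$, and a way to use them when the graph is unknown.

We use the following known result to orient edges.

**Fact 1** (Zhang, 2008, Theorem 2). *Given the skeleton of a DMAG and one separating set for each non-adjacent pair, a Markov equivalent DMAG can be constructed in polynomial time.*

The construction applies the FCI rules R0–R4 and turns each partially directed edge into a directed one. It then orients the remaining chordal graph acyclically and without v-structures.

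## 3 LIMITS OF INDEPENDENCE TESTING

A *CI-based algorithm* accesses the distribution only by asking whether CI statements hold. It may be adaptive and randomized, it may use unlimited computation, and it receives exact answers.

**Theorem 1.** *Let $p\ge3$ and $L=\binom p2 2^{p-2}$. Consider faithful linear Gaussian models on $p$ observed variables from either of the following classes:*

*(a) there are two latent variables, and each observed variable has at most one observed parent;*

*(b) each vertex of the causal diagram has at most two parents and at most four neighbors.*

*A CI-based algorithm that finds the Markov equivalence class with probability at least $2/3$ on every model of the class makes at least $2L/3-1$ queries in the worst case.*

There are only $L$ statements of the form $X_i\perp\!\!\!\perp X_j\mid X_Z$, so testing all of them is optimal up to a constant factor. The proof, given in Appendix B, uses the following models.

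**Example 1.** Fix a pair $i,j$ and a set $Z=\{s_1,\dots,s_q\}\subseteq V\setminus\{i,j\}$. Call the remaining vertices $t_1,\dots,t_h$. Either list may be empty. Draw the edges
$$s_1\to s_2\to\dots\to s_q,\qquad s_q\to i,\qquad s_q\to j .$$
Color $s_1,s_3,\dots$ and $i$ red. Color $s_2,s_4,\dots$ and $j$ blue. Complete the model in one of two ways.

(a) Add two independent latent variables. One is a parent of all red vertices and all $t_b$. The other is a parent of all blue vertices and all $t_b$.

(b) Join consecutive vertices of each color, in the order listed, by bidirected edges. Add $i\to t_1\leftarrow j$, the directed path $t_1\to\dots\to t_h$, and the bidirected path $i\leftrightarrow t_1\leftrightarrow\dots\leftrightarrow t_h$.

One can view $Z$ as the transcript of a conversation between two parties with independent private information. Their outputs $X_i$ and $X_j$ are independent given the whole transcript. Appendix B shows that no other independence holds.

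## 4 LOCAL CONSTRAINTS

The models of Example 1 satisfy just one CI relation, but they satisfy many other polynomial equations. This section defines a family of polynomially many such equations and shows that it captures all CI relations.

### 4.1 Instrument Programs

Let $S$ be a symmetric $V\times V$ matrix of indeterminates, and set
$$m=(k+1)(k^2+k+1).$$

**Definition 1.** A *program* is a sequence of vectors indexed by $V$, with entries polynomial in $S$, each produced by the following step. Choose $0\le r\le k$, distinct vertices $v_0,\dots,v_r$, and earlier vectors $z_1,\dots,z_r$. Form
$$
y=\det\begin{pmatrix} e_{v_0}&\cdots&e_{v_r}\\ (Sz_1)_{v_0}&\cdots&(Sz_1)_{v_r}\\ \vdots&&\vdots\\ (Sz_r)_{v_0}&\cdots&(Sz_r)_{v_r}\end{pmatrix},
$$
expanded along the first row. The family $\mathcal F_k$ consists of all polynomials $y^\top Sy'$, where $y$ and $y'$ belong to a program that has at most $2m$ steps and mentions at most $2m$ vertices.

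The vector $y$ is supported on $\{v_0,\dots,v_r\}$ and satisfies $z_a^\top Sy=0$ for every $a$. It therefore describes a linear combination of variables that is uncorrelated with $r$ chosen instruments. For $r=0$ it equals $e_{v_0}$.

The family $\mathcal F_k$ does not depend on $G$ and has $O_k(p^{2m})$ members. Each involves a principal submatrix of order at most $2m$, and its degree and integer coefficients are bounded in terms of $k$.

**Example 2.** Take $q\ge2$ in Example 1. For a blue vertex $v$, let $y_v$ be supported on $\mathrm{fam}(v)$ with instrument $e_{s_1}$. For a red vertex $v\ne s_1$, use the instrument $y_{s_2}$. Generically, each $y_v(\Sigma)$ is a nonzero multiple of $\ell_v$. Hence $y_u^\top Sy_v$ vanishes at $\Sigma$ whenever $u$ and $v$ have different colors. Each of these equations involves at most six variables.

### 4.2 Genericity

For $x\in V$ and $J\subseteq V\setminus\{x\}$, let $\rho_x(J)$ be the largest number of vertex-disjoint directed paths from $J$ to $\mathrm{pa}(x)$. Paths of length zero are allowed.

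**Definition 2.** The parameters $(\Lambda,\Omega)$ are *$k$-generic* if the following two conditions hold.

(G1) Whenever $\rho_x(J)=|J|$, the matrix $(\mathrm{Cov}(\varepsilon_u,X_w))_{u\in J,\,w\in\mathrm{pa}(x)}$ has rank $|J|$.

(G2) If $f\in\mathcal F_k$ and $f(\Sigma)=0$, then $f(\Theta(\Omega+D)\Theta^\top)=0$ for every diagonal matrix $D$.

Like faithfulness, these conditions exclude exact cancellations.

**Proposition 1.** *Fix the off-diagonal entries of $\Omega$ arbitrarily. The parameters are $k$-generic outside the zero set of a nonzero polynomial in the edge weights of $\Lambda$ and the diagonal entries of $\Omega$.*

The proof is in Appendix C. The proposition covers freely varying error covariances. It also covers errors $\varepsilon=\Gamma U+\eta$, where $U$ is any vector of latent confounders, $\Gamma$ is any loading matrix, and $\eta$ is independent noise with free variances.

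### 4.3 Locality of Conditional Independence

A *split* of an ancestral set $A$ is a partition $A=C_1\sqcup C_2$ with no bidirected edge between the two classes. For $v\in A$, let $E(v)$ be the span of the vectors $\ell_u$ with $u$ in the class of $v$.

The error $\varepsilon_v$ need not be identifiable. The next result shows that a short program nevertheless recovers a substitute for it that involves only errors from its own class.

**Proposition 2.** *Let $G$ be $k$-sparse, assume (G1), and fix a split of an ancestral set $A$. For each $v\in A$ there is a program with at most $m$ steps, mentioning at most $m$ vertices, that contains a vector $y_v$ such that:*

1. *$y_v$ is supported on $\mathrm{fam}(v)$ as a vector of polynomials;*
2. *$y_v(\Sigma)$ lies in $E(v)$ and has nonzero $v$-th coordinate.*

The proof is in Appendix D. Errors from the other class are valid instruments for $v$, but they must themselves be recovered with further instruments. This recursion could seemingly spread through the whole graph. We show, by uncrossing minimum cuts, that it can be closed off within $k^2+k+1$ vertices.

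Write $\mathrm d_\Delta f$ for the derivative of $f$ at $\Sigma$ in the direction of a symmetric matrix $\Delta$. Define the linear space
$$T=\{\Delta:\ \mathrm d_\Delta f=0\text{ for all }f\in\mathcal F_k\text{ with }f(\Sigma)=0\}.$$
It can be computed from $\Sigma$ alone.

**Theorem 2.** *Let $G$ be $k$-sparse and let the parameters be $k$-generic.*

*(a) For every $v\in V$ we have $\theta_v\theta_v^\top\in T$.*

*(b) If $Z\subseteq\mathrm{an}(i,j)$ separates $i$ and $j$, then $\mathrm d_\Delta\sigma_{ij\cdot Z}=0$ for every $\Delta\in T$.*

The proof is in Appendix E.

## 5 TANGENT ELIMINATION

### 5.1 The Algorithm

The space $T$ lets us find a separating set without searching over subsets. Call $v\in W\subseteq V$ *removable from $W$* if some $\Delta\in T$ agrees with $e_ve_v^\top$ on $W\times W$. This says that, to first order, the variance of $X_v$ can change while the rest of $\Sigma_{WW}$ stays fixed.

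> **Algorithm 1: Tangent Elimination**
>
> **Input:** a covariance matrix $\Sigma$ and a bound $k$. **Output:** a DMAG.
>
> 1. Find all $f\in\mathcal F_k$ with $f(\Sigma)=0$ and form their Jacobian matrix $M$ at $\Sigma$, so that $T=\ker M$.
> 2. For each pair $i,j$, start with $W=V$. While some $v\in W\setminus\{i,j\}$ is removable from $W$, delete the first such $v$. Then set $Z_{ij}=W\setminus\{i,j\}$.
> 3. Declare $i$ and $j$ non-adjacent, with separating set $Z_{ij}$, exactly when $\sigma_{ij\cdot Z_{ij}}=0$.
> 4. Orient the resulting skeleton using Fact 1.

The algorithm evaluates only one partial covariance per pair. We can now state the main result.

**Theorem 3.** *Let $\Sigma$ come from a linear model on a $k$-sparse causal diagram with arbitrary bidirected edges. Suppose that $\Sigma$ is faithful and the parameters are $k$-generic, as is the case for almost all parameters. Then Algorithm 1 returns a DMAG that is Markov equivalent to $G^*$. It uses $O_k(p^{2m+4})$ arithmetic operations, where $m=(k+1)(k^2+k+1)$. For fixed $k$ and rational input, its bit complexity is polynomial.*

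*Proof.* Fix $i,j$ and let $A=\mathrm{an}(i,j)$. By faithfulness and Fact 1, it suffices to show that $Z_{ij}$ separates $i$ and $j$ whenever some set does.

*Step 2 ends with $W\subseteq A$.* Suppose that $W\not\subseteq A$, and let $v$ be the last vertex of $W\setminus A$ in a topological order. No proper descendant of $v$ lies in $W\setminus A$, by the choice of $v$. None lies in $A$, since $A$ is ancestral. Hence $\theta_v\theta_v^\top$ agrees with $e_ve_v^\top$ on $W\times W$. By Theorem 2(a), $v$ is removable.

*Step 2 never deletes a vertex of a minimal separating set.* Let $Z$ be an inclusion-minimal set separating $i$ and $j$. By (S1) in Appendix A, $Z\subseteq A$. For $a\in\{i,j\}$, let $b_a$ be the unique vector in $e_a+\mathbb R^Z$ with $(\Sigma b_a)_Z=0$. Then $\sigma_{ij\cdot Z}=b_i^\top\Sigma b_j$. The derivatives of $b_i$ and $b_j$ are supported on $Z$, so
$$\mathrm d_\Delta\sigma_{ij\cdot Z}=b_i^\top\Delta\, b_j .$$
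Suppose that $Z\subseteq W$ and that some $v\in Z$ is removable from $W$. Both $b_i$ and $b_j$ are supported on $W$, so Theorem 2(b) gives $(b_i)_v(b_j)_v=0$. By symmetry assume $(b_i)_v=0$. Then $b_i^\top X$ is also the residual of $X_i$ on $X_{Z\setminus\{v\}}$, and therefore
$$\sigma_{ij\cdot Z\setminus\{v\}}=b_i^\top\Sigma e_j=\sigma_{ij\cdot Z}=0 .$$
By faithfulness $Z\setminus\{v\}$ separates $i$ and $j$, contradicting minimality.

We conclude that $Z\subseteq Z_{ij}\subseteq A\setminus\{i,j\}$. By (S2) in Appendix A, $Z_{ij}$ separates $i$ and $j$.

*Running time.* The matrix $M$ has $O_k(p^{2m})$ rows and at most $p^2$ columns. Gaussian elimination reduces it to at most $p^2$ rows in $O_k(p^{2m+4})$ operations. A vertex $v$ is removable from $W$ exactly when the column of $M$ indexed by $(v,v)$ lies in the span of the columns indexed by entries outside $W\times W$. Step 2 makes $O(p^4)$ such rank comparisons, each at cost $O(p^6)$. Since $2m+4\ge16$, this cost and that of Steps 3 and 4 are within the stated bound. For fixed $k$, all polynomials have bounded degree and coefficients, and exact linear algebra over the rationals takes polynomial time. ∎

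For Gaussian models this solves the sparsest poset problem. If $H$ is the output and $\pi$ is its ancestor order, then $G_\pi=H$ and $\pi$ minimizes the number of edges (Bernstein et al., 2020, Propositions 1 and 2 and Theorem 1).

Theorem 3 applies to almost all parameters of the models in Example 1, with $k=1$ in case (a) and $k=2$ in case (b). Algorithm 1 is therefore polynomial on a family where every CI-based algorithm is exponential.

### 5.2 Implementation from Samples

Let $\hat\Sigma$ be the sample covariance matrix of $n$ independent observations. Run Algorithm 1 on $\hat\Sigma$ with threshold $\tau=n^{-1/4}$. Treat a polynomial value or partial covariance as zero if its absolute value is at most $\tau$. Take the rank of a column submatrix of the unreduced Jacobian to be its number of singular values above $\tau$.

**Corollary 1.** *Under the assumptions of Theorem 3, if the errors have finite fourth moments, the output is Markov equivalent to $G^*$ with probability tending to one as $n\to\infty$.*

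*Proof.* Only finitely many quantities can be thresholded, and each is a locally Lipschitz function of the covariance matrix. Each is therefore estimated with error $O_P(n^{-1/2})$. With probability tending to one, those that vanish at $\Sigma$ fall below $\tau$ and all others exceed it. On this event the run makes the same decisions as the run on $\Sigma$. ∎

## 6 DISCUSSION

Sparsity of the causal mechanisms does not make independence testing efficient once there are two hidden variables. In linear models it does make structure learning efficient, whatever the confounding. The algorithm does not need the edge weights or the diagram itself to be identifiable, and its covariance input carries no information from non-Gaussianity.

The result classifies the complexity of the problem; it is not yet a practical method, and we report no experiments. The exponent is large, and it would be valuable to reduce it from $O(k^3)$ to $O(k)$. Corollary 1 is pointwise and gives no uniform bound on sample size. Our assumptions exclude only a null set of parameters, but they are stronger than faithfulness.

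We do not settle the conjecture on the consistency of GSPo. Theorem 1 shows that no search driven by CI tests can be both consistent and polynomial on sparse causal models.

Two extensions remain open. One is selection bias. The other is latent variables that have observed causes. These can create algebraic relations among the entries of $\Lambda$, so Proposition 1 no longer applies.

## References

Akbari, S., Mokhtarian, E., Ghassami, A., and Kiyavash, N. (2021). Recursive causal structure learning in the presence of latent variables and selection bias. *NeurIPS*.

Asiaee, A., Pal, S., O'Quinn, J., and Long, J. P. (2026). Identifying and estimating sparsest representations of linear Gaussian causal models with hidden confounding. arXiv:2611.39959.

Bernstein, D. I., Saeed, B., Squires, C., and Uhler, C. (2020). Ordering-based causal structure learning in the presence of latent variables. *AISTATS*. arXiv:1910.09014.

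Bhattacharya, R., Nagarajan, T., Malinsky, D., and Shpitser, I. (2021). Differentiable causal discovery under unmeasured confounding. *AISTATS*.

Chen, B., Pearl, J., and Bareinboim, E. (2016). Incorporating knowledge into structural equation models using auxiliary variables. *IJCAI*.

Claassen, T., Mooij, J. M., and Heskes, T. (2013). Learning sparse causal models is not NP-hard. *UAI*.

Drton, M., Robeva, E., and Weihs, L. (2020). Nested covariance determinants and restricted trek separation in Gaussian graphical models. *Bernoulli* 26.

Foygel, R., Draisma, J., and Drton, M. (2012). Half-trek criterion for generic identifiability of linear structural equation models. *Annals of Statistics* 40.

Franquesa Monés, M., Zhang, J., and Uhler, C. (2026). On the number of conditional independence tests in constraint-based causal discovery. arXiv:2603.21844.

Frot, B., Nandy, P., and Maathuis, M. H. (2019). Robust causal structure learning with some hidden variables. *Journal of the Royal Statistical Society B* 81.

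Kumor, D., Chen, B., and Bareinboim, E. (2019). Efficient identification in linear structural causal models with instrumental cutsets. *NeurIPS*.

Lindström, B. (1973). On the vector representations of induced matroids. *Bulletin of the London Mathematical Society* 5.

Marx, D. (2006). Parameterized graph separation problems. *Theoretical Computer Science* 351.

Nowzohour, C., Maathuis, M. H., Evans, R. J., and Bühlmann, P. (2017). Distributional equivalence and structure learning for bow-free acyclic path diagrams. *Electronic Journal of Statistics* 11.

Oxley, J. (2011). *Matroid Theory*, 2nd edition. Oxford University Press.

Richardson, T. (2003). Markov properties for acyclic directed mixed graphs. *Scandinavian Journal of Statistics* 30.

Richardson, T. and Spirtes, P. (2002). Ancestral graph Markov models. *Annals of Statistics* 30.

Spirtes, P., Glymour, C., and Scheines, R. (2000). *Causation, Prediction, and Search*, 2nd edition. MIT Press.

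Spirtes, P., Richardson, T., Meek, C., Scheines, R., and Glymour, C. (1998). Using path diagrams as a structural equation modeling tool. *Sociological Methods and Research* 27.

Tian, J. (2005). Identifying direct causal effects in linear models. *AAAI*.

van Ommen, T. and Mooij, J. M. (2017). Algebraic equivalence of linear structural equation models. *UAI*.

Wang, Y. S. and Drton, M. (2023). Causal discovery with unobserved confounding and non-Gaussian data. *Journal of Machine Learning Research* 24.

Yu, W. and Honorio, J. (2026). Provable guarantees and efficient learning of structural equation models with latent confounders. arXiv:2609.18535.

Zhang, J. (2008). On the completeness of orientation rules for causal discovery in the presence of latent confounders and selection bias. *Artificial Intelligence* 172.

# APPENDIX

## A Graph Theory

**Separation.** Let $A$ be ancestral. A *district of $A$* is a connected component $D$ of the bidirected graph induced on $A$, and its *closure* is $D\cup\mathrm{pa}(D)$. The *augmented graph of $A$* is the undirected graph on $A$ that joins two vertices when they lie in a common closure.

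A set $Z$ separates $i$ and $j$ in $G$ if and only if deleting $Z$ disconnects them in the augmented graph of $\mathrm{an}(\{i,j\}\cup Z)$ (Richardson, 2003). Augmented graphs grow with $A$, which gives three consequences.

- **(S1)** If $Z$ separates $i$ and $j$, then so does $Z\cap\mathrm{an}(i,j)$.
- **(S2)** If $Z$ separates $i$ and $j$ and $Z\subseteq Z'\subseteq\mathrm{an}(i,j)\setminus\{i,j\}$, then so does $Z'$.
- **(S3)** If $i$ and $j$ are adjacent in the augmented graph of $\mathrm{an}(i,j)$, then no set separates them.

**Paths and cuts.** The function $\rho_x$ is the rank function of a matroid, called a gammoid (Oxley, 2011). Its rank is at most $|\mathrm{pa}(x)|$, and its independent sets consist of proper ancestors of $x$. A nonzero minor of $\Theta$ requires a system of vertex-disjoint directed paths (Lindström, 1973), so
$$\operatorname{rank}\Theta_{\mathrm{pa}(x),J}\le\rho_x(J).\tag{1}$$

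For $R\subseteq A$ define the boundary $\partial R=\mathrm{pa}(R)\setminus R$. Since $|\partial R|=\big|\bigcup_{v\in R}\mathrm{fam}(v)\big|-|R|$, its size is submodular:
$$|\partial(R\cup R')|+|\partial(R\cap R')|\le|\partial R|+|\partial R'|.\tag{2}$$

For $x\in A$ and $J\subseteq A\setminus\{x\}$, Menger's theorem takes the form
$$\rho_x(J)=\min\{|\partial R|:\ x\in R\subseteq A\setminus J\}.\tag{3}$$
Indeed, a path from $J$ to $\mathrm{pa}(x)$, extended to $x$, must pass through $\partial R$. Conversely, let $C$ be a minimum set meeting all directed paths from $J$ to $\mathrm{pa}(x)$. Then $x\notin C$. The set $R$ of vertices that have a directed path to $x$ avoiding $C$ contains $x$, misses $J$, and satisfies $\partial R\subseteq C$.

## B Proof of Theorem 1

The two constructions in Example 1 belong to classes (a) and (b), respectively.

**Lemma 1.** *In either construction, the only separation between two vertices is that of $i$ and $j$ given $Z$.*

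*Proof.* Let $w\in Z\cup\{i,j\}$. The district of $\mathrm{an}(w)$ that contains $w$ consists of the ancestors with the color of $w$. Every other ancestor is a parent of one of these. The closure of this district is therefore $\mathrm{an}(w)$. By (S3), $w$ cannot be separated from any of its proper ancestors.

Now let $w=t_b$. In (a), $w$ has a bidirected edge to every other vertex. In (b), $\mathrm{an}(w)=Z\cup\{i,j,t_1,\dots,t_b\}$. The district of $w$ in this set contains $t_1,\dots,t_b$ and all red vertices, and every blue vertex is a parent of one of them. So (S3) applies again.

Only the pair $i,j$ remains. Conditioning on some $t_b$ opens the path $i\leftrightarrow t_b\leftrightarrow j$ in (a), and the path $i\to t_1\leftarrow j$ in (b). A separating set must therefore be contained in $Z$. The districts of $\mathrm{an}(i,j)=Z\cup\{i,j\}$ are the two color classes, with closures $Z\cup\{i\}$ and $Z\cup\{j\}$. The augmented graph is thus complete except for the edge between $i$ and $j$. Hence $Z$ separates them and no proper subset does. ∎

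*Proof of Theorem 1.* For each of the $L$ choices of $(\{i,j\},Z)$, take a faithful Gaussian model from Example 1. By Lemma 1, each satisfies exactly one CI statement between two variables, and these statements are distinct. The equivalence classes are therefore distinct. A statement between larger sets would imply two such statements, so it fails in all of these models.

Suppose that an algorithm makes at most $c<L$ queries. Fix its random bits and follow the run in which every answer is "dependent". This is its actual run on all but at most $c$ of the models, and its output is correct for at most one model. So the algorithm succeeds on at most $c+1$ models. Averaging over the random bits gives $(c+1)/L\ge2/3$. ∎

## C Proof of Proposition 1

Suppose that $\rho_x(J)=|J|$. Choose $|J|$ disjoint paths from $J$ to $\mathrm{pa}(x)$, and let $B$ be the set of their endpoints. Since $\mathrm{Cov}(\varepsilon,X)=\Omega\Theta^\top$, condition (G1) holds for $(x,J)$ whenever $\det(\Omega\Theta^\top)_{J,B}\ne0$.

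This determinant is a nonzero polynomial in the free parameters. To see this, give weight 1 to the edges of the chosen paths and weight 0 to all other directed edges. Then $\Theta_{B,J}$ is a permutation matrix. If all diagonal entries of $\Omega$ equal $s$, the determinant has leading term $\pm s^{|J|}$.

Next, each $f\in\mathcal F_k$ gives a polynomial $f(\Theta\Omega\Theta^\top)$ in the free parameters. Multiply those that are not identically zero with all the determinants above. Where the product is nonzero, (G1) holds. There, any $f$ with $f(\Sigma)=0$ vanishes identically in the free parameters, which gives (G2). ∎

## D Proof of Proposition 2

For $x\in A$, let $\mathrm{opp}(x)$ be the class of the split that does not contain $x$. Call $P\subseteq A$ *self-sufficient* if
$$\rho_x(P\cap\mathrm{opp}(x))=\rho_x(\mathrm{opp}(x))\qquad\text{for all }x\in P .$$
Informally, each member of $P$ finds within $P$ as many independent instruments as the whole opposite class offers. The set $A$ is self-sufficient.

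We first show that small self-sufficient sets exist, and then turn them into programs. The uncrossing technique in the first step is familiar from graph separation problems (Marx, 2006).

**Lemma 2.** *Every $v\in A$ lies in a self-sufficient set with at most $k^2+k+1$ elements.*

*Proof.* Let $P$ be inclusion-minimal among self-sufficient sets containing $v$. For $x\in P$ define
$$O_x=P\cap\mathrm{opp}(x),\qquad N(x)=\{u\in O_x:\rho_x(O_x\setminus\{u\})<\rho_x(O_x)\},\qquad J_x=O_x\setminus N(x).$$
The set $N(x)$ consists of the instruments that $x$ cannot spare, that is, the coloops of the gammoid restricted to $O_x$. Hence $|N(x)|\le k$, the members of $N(x)$ are proper ancestors of $x$, and
$$\rho_x(J_x\cup N')=\rho_x(J_x)+|N'|\qquad\text{for all }N'\subseteq N(x).\tag{4}$$

For $u\in P\setminus\{v\}$, the set $P\setminus\{u\}$ is not self-sufficient. So $u\in N(x)$ for some $x\in P$. Since $G$ is acyclic, it follows that every element of $P$ is reached from $v$ by repeatedly passing from a vertex $x$ to a member of $N(x)$.

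By (3), for each $x\in P$ we may choose $R_x$ with $x\in R_x\subseteq A\setminus J_x$ and $|\partial R_x|=\rho_x(J_x)$. If $R_x$ missed some $u\in N(x)$, then (3) would give $\rho_x(J_x\cup\{u\})\le\rho_x(J_x)$, contrary to (4). Hence
$$R_x\cap O_x=N(x).\tag{5}$$

*Claim 1. If $x\in P$ and $x\in R\subseteq A$, then $|\partial(R\cup R_x)|\le|\partial R|-|N(x)\setminus R|$.*

The set $R\cap R_x$ contains $x$ and misses $J_x\cup(N(x)\setminus R)$. By (3) and (4),
$$|\partial(R\cap R_x)|\ge|\partial R_x|+|N(x)\setminus R| .$$
The claim follows from (2).

*Claim 2. If $x\in P$, and $z\in P\cap R_x$ lies in the same class as $x$, then $N(z)\subseteq N(x)$.*

Put $O=O_x=O_z$, and suppose that some $u\in N(z)$ lies in $J_x$. By (3) there is a set $R'\ni z$ with $R'\cap O\subseteq\{u\}$ and $|\partial R'|=\rho_z(O)-1$. Since $u\notin R_x$, the set $R'\cap R_x$ contains $z$ and misses $O$. Thus $|\partial(R'\cap R_x)|\ge\rho_z(O)$, and (2) gives
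$$|\partial(R'\cup R_x)|\le|\partial R_x|-1 .$$
The set $R'\cup R_x$ contains $x$ and misses $J_x\setminus\{u\}$, so $\rho_x(J_x\setminus\{u\})\le\rho_x(J_x)-1$. Consequently
$$\rho_x(O\setminus\{u\})\le\rho_x(J_x)-1+|N(x)|=\rho_x(O)-1 .$$
This says that $u\in N(x)$, a contradiction. Claim 2 follows.

We now grow sets $Q$ and $R$, with $v\in Q\subseteq P\cap R$, that satisfy two invariants:

(i) $|\partial R|+|Q|\le k+1$;

(ii) for each $z\in(P\cap R)\setminus Q$ there is an $x\in Q$ with $N(z)\subseteq N(x)\subseteq R$.

Start with $Q=R=\{v\}$. While some $x\in Q$ has $N(x)\not\subseteq R$, add $N(x)\setminus R$ to $Q$ and then replace $R$ by $R\cup R_x$.

By (5), the new $R$ contains $N(x)$. Claim 1 shows that (i) is preserved. For (ii), consider an element $z\in P$ that has just entered $R$. If $z\in\mathrm{opp}(x)$, then $z\in N(x)$ by (5), so $z$ has been added to $Q$. Otherwise $N(z)\subseteq N(x)$ by Claim 2. Thus (ii) is preserved.

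Each round enlarges $Q$, so the process stops. At that point $N(z)\subseteq R$ for all $z\in P\cap R$. Since every element of $P$ is reached from $v$ through the sets $N(\cdot)$, we have $P\subseteq R$. Each $u\in P\setminus\{v\}$ lies in some $N(z)$, and hence by (ii) in $N(x)$ for some $x\in Q$. By (i),
$$|P|\le1+k|Q|\le1+k(k+1).\qquad∎$$

For $x\in A$ define $K_x=\mathbb R^{\mathrm{fam}(x)}\cap E(x)$. This space contains $\ell_x$. No bidirected edge crosses the split, so
$$z^\top\Sigma y=0\qquad\text{whenever }y\in E(x),\ z\in E(u),\ u\in\mathrm{opp}(x).\tag{6}$$

**Lemma 3.** *Let $J\subseteq\mathrm{opp}(x)$ satisfy $|J|=\rho_x(J)=\rho_x(\mathrm{opp}(x))=r$. Then $K_x$ has codimension $r$ in $\mathbb R^{\mathrm{fam}(x)}$, and*
$$K_x=\{y\in\mathbb R^{\mathrm{fam}(x)}:\ \ell_u^\top\Sigma y=0\text{ for all }u\in J\}.$$

*Proof.* Since $A$ is ancestral, each $y\in\mathbb R^A$ has the unique expansion $y=\sum_{u\in A}(\Theta^\top y)_u\,\ell_u$. Hence $K_x$ is the kernel of the map $y\mapsto(\Theta^\top y)_{\mathrm{opp}(x)}$ on $\mathbb R^{\mathrm{fam}(x)}=\mathbb R\ell_x\oplus\mathbb R^{\mathrm{pa}(x)}$. This map kills $\ell_x$, so its rank is that of $\Theta_{\mathrm{pa}(x),\mathrm{opp}(x)}$. By (1), $K_x$ has codimension at most $r$.

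The $r$ equations in the statement hold on $K_x$ by (6). They are linearly independent by (G1), because $\ell_u^\top\Sigma e_w=\mathrm{Cov}(\varepsilon_u,X_w)$. Both assertions follow. ∎

*Proof of Proposition 2.* Take a set $P\ni v$ from Lemma 2 and process it in topological order. For each $x\in P$ we append at most $k+1$ steps that mention only vertices of $\mathrm{fam}(x)$ and whose values at $\Sigma$ span $K_x$.

Since $P$ is self-sufficient, there is a set $J\subseteq P\cap\mathrm{opp}(x)$ as in Lemma 3, of size $r\le k$. Its elements are proper ancestors of $x$, so they have already been processed. Consider the functionals $y\mapsto z(\Sigma)^\top\Sigma y$ on $\mathbb R^{\mathrm{fam}(x)}$, where $z$ ranges over the program vectors built for elements of $J$. They vanish on $K_x$ by (6). Their span contains the functionals of Lemma 3, because $\ell_u\in K_u$. Their common kernel is therefore exactly $K_x$.

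Choose $r$ of these vectors, $z_1,\dots,z_r$, whose functionals are linearly independent. These functionals kill $\ell_x$, so they remain independent on $\mathbb R^{\mathrm{pa}(x)}$. Hence there is a set $B\subseteq\mathrm{pa}(x)$ of size $r$ for which the matrix $\big((\Sigma z_a(\Sigma))_b\big)_{a\le r,\,b\in B}$ is invertible. If $r=0$, take $B=\emptyset$.

For each $w\in\mathrm{fam}(x)\setminus B$, append the step with vertices $\{w\}\cup B$ and instruments $z_1,\dots,z_r$. Its value at $\Sigma$ lies in $K_x$ and has nonzero $w$-th coordinate. These $|\mathrm{fam}(x)|-r$ values are linearly independent, so they span $K_x$.

Let $y_v$ be the vector obtained for $x=w=v$. It has both required properties. The program has at most $(k+1)|P|\le m$ steps and mentions at most $(k+1)|P|\le m$ vertices. ∎

## E Proof of Theorem 2

(a) We have $\Sigma+s\theta_v\theta_v^\top=\Theta(\Omega+se_ve_v^\top)\Theta^\top$. By (G2), every $f\in\mathcal F_k$ that vanishes at $\Sigma$ vanishes on this whole line. Hence $\theta_v\theta_v^\top\in T$.

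(b) Let $A=\mathrm{an}(i,j)$. Delete $Z$ from the augmented graph of $A$, and let $A_1$ be the component containing $i$. Put $A_2=A\setminus(Z\cup A_1)$, so that $j\in A_2$.

The closure of a district is a clique of the augmented graph, so it cannot meet both $A_1$ and $A_2$. Let $C_1$ be the union of the districts whose closures meet $A_1$, and let $C_2=A\setminus C_1$. This is a split of $A$, and
$$\mathrm{fam}(v)\cap A_2=\emptyset\ \text{ for }v\in C_1,\qquad \mathrm{fam}(v)\cap A_1=\emptyset\ \text{ for }v\in C_2.\tag{7}$$

Take the vectors $y_v$, $v\in A$, from Proposition 2. For $u\in C_1$ and $w\in C_2$, concatenating their two programs shows that $f_{uw}=y_u^\top Sy_w$ belongs to $\mathcal F_k$. By (6), $f_{uw}(\Sigma)=0$.

Fix $\Delta\in T$ and put $\Sigma(s)=\Sigma+s\Delta$. Let $Y(s)$ be the $A\times A$ matrix whose $v$-th row is $y_v(\Sigma(s))^\top$. It is triangular in a topological order, and its diagonal entries are nonzero at $s=0$. For small $s$ it is therefore invertible, and
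$$\Psi(s)=Y(s)\,\Sigma(s)_{AA}\,Y(s)^\top$$
is positive definite.

The entries of the block $\Psi(s)_{C_1C_2}$ are the values $f_{uw}(\Sigma(s))$. By the definition of $T$, they are $O(s^2)$. The corresponding block of $\Psi(s)^{-1}$ is then also $O(s^2)$. Now
$$\big(\Sigma(s)_{AA}\big)^{-1}=Y(s)^\top\Psi(s)^{-1}Y(s).$$
By (7), the columns of $Y(s)$ indexed by $A_1$ are supported on $C_1$, and those indexed by $A_2$ are supported on $C_2$. So the $(A_1,A_2)$ block of $(\Sigma(s)_{AA})^{-1}$ is $O(s^2)$.

Finally, the matrix of partial covariances of $A\setminus Z$ given $Z$ is the inverse of the principal submatrix of $(\Sigma(s)_{AA})^{-1}$ on $A\setminus Z=A_1\cup A_2$. That submatrix is positive definite at $s=0$ and block diagonal up to $O(s^2)$, so the same holds for its inverse. Thus $\sigma_{ij\cdot Z}$ is $O(s^2)$ along $\Sigma(s)$, which means that $\mathrm d_\Delta\sigma_{ij\cdot Z}=0$. ∎
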